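\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\ocM{\overline{\mathcal M}}
\newcommand\ZZ{\mathbb Z}
\newcommand\fm{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
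\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Twisted stable maps as finite algebras on the target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting and main theorem}
Abramovich and Vistoli \cite{AV} compactified the space of maps from curves to a tame Deligne--Mumford stack by allowing the source a stack structure at nodes and markings. Abramovich, Olsson and Vistoli \cite{AOV2} extended this to the tame Artin stacks of \cite{AOV1}. This paper gives a short proof of their main theorem.

\begin{thm*}[Theorem \ref{main} below]
Let $\cM$ be a tame algebraic stack of finite presentation over a scheme $S$, with moduli space $M$. Twisted stable maps to $\cM$ form an algebraic stack $\cK_{g,n}(\cM)$, locally of finite presentation over $S$, and the morphism $\cK_{g,n}(\cM)\to\ocM_{g,n}(M)$ is proper and quasi-finite. When $M$ is projective over a field, the maps of a given class $\beta$ form an open and closed substack $\cK_{g,n}(\cM,\beta)$, which is proper.
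\end{thm*}

Tameness includes finiteness of the inertia. We do not need $\cM$ to be proper over $S$.

The proof in \cite{AOV2} constructs the stack of all twisted curves by logarithmic geometry, and forms a Hom-stack over it. That stack is bounded by a theorem on sources of any dimension, and limits are obtained through a theory of relative moduli spaces. The argument rests on Olsson's papers \cite{O1,O2,O3} and on three appendices extending them.

We need none of this, because we never separate the twisted curve from its map. Fix a stable map $C\to M$ and put $\cX=C\times_M\cM$. A twisted stable map lifting it is a \emph{finite} morphism $\cC\to\cX$, that is, a coherent algebra on the fixed stack $\cX$. This has three consequences.
\begin{enumerate}
\item The liftings form an open substack of a Hilbert stack.
\item The algebra is recovered from its restriction to a dense open set of $C$ by normalizing and then making finitely many choices at the nodes. One count, made uniformly over the base, gives both boundedness and quasi-finiteness.
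\item Over a discrete valuation ring the limit must be an integral closure. So it is unique and globally defined from the start, and we only have to compute its local structure.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{curves} shows that being a twisted curve is an open condition. Section \ref{interlude} contains two lemmas on normalization. Section \ref{maps} proves the theorem. The count over a dense open set is made in Appendix \ref{appendix}, which is independent of Sections \ref{curves}--\ref{maps}.

\subsection{The question of what is assumed}\label{inputs}
Besides textbook material on stacks, nodal curves and spreading out, we use the following results. None of them concerns twisted curves. The first three are the basic theory of tame stacks, on which \cite{AOV2} also builds.

\begin{enumerate}
\item[(T1)] A stack $\cY$ of finite type over a noetherian scheme, with finite inertia, has a moduli space $Y$ of finite type, and $\cY\to Y$ is a proper quasi-finite homeomorphism \cite{KM}. It is \emph{tame} if pushforward of quasi-coherent sheaves to $Y$ is exact. This holds if and only if all stabilizers are linearly reductive, and the points with such stabilizers form an open substack. The moduli space of a tame stack commutes with base change, and is flat over the base if the stack is \cite[3.2, 3.3, 3.6]{AOV1}.

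\item[(T2)] Over a strictly henselian ring $A$, every finite flat linearly reductive group scheme is an extension
\begin{equation}\label{ext}\tag{$*$}
1\to\Delta\to G\to H\to 1
\end{equation}
with $\Delta$ diagonalizable and $H$ constant of invertible order. A tame stack with moduli space $\Spec A$ has the form $[V/G]$, with $V$ finite over $A$ and $G$ as in \eqref{ext} \cite[\S2 and 3.2]{AOV1}.

\item[(T3)] A tame stack $\cY$ whose moduli space is the spectrum of a separably closed field $k$ has a $k$-point $y$ \cite[3.7]{AOV1}. (The morphism $\cB\Aut(y)\to\cY$ is then a surjective proper monomorphism, hence a surjective closed immersion.)

\item[(H)] Let $\cX\to T$ be of finite presentation with finite diagonal. Finite morphisms $\cZ\to\cX_{T'}$, with $\cZ$ proper, flat and finitely presented over a $T$-scheme $T'$, form an algebraic stack, the \emph{Hilbert stack}. It is locally of finite presentation with affine diagonal, and closed immersions form a separated open subspace. Morphisms from a proper flat finitely presented algebraic space to a finitely presented one form an algebraic space locally of finite presentation. See \cite{Li}, \cite[Theorem 9.1]{Hall} and \cite[Theorem A and \S2]{HR}.

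\item[(C)] Let $\overline V\to T$ be a smooth proper curve with geometrically connected fibres, and $v\colon V\to T$ the complement of finitely many disjoint sections. For a finite group $H$ of order invertible on $T$, the \'etale sheaf $R^1v_*H$ is finite and locally constant, with geometric stalks $H^1(V_t,H)$ \cite[XIII, 2.9]{SGA1}. Multiplication by $m\geq1$ on $\Pic_{\overline V/T}$ is a finite morphism \cite[\S7.3, Ch.~9]{BLR}.

\item[(K)] For a projective scheme $M$ over a field, the stack of $n$-pointed stable maps to $M$ of fixed genus and degree is proper \cite{AO}.
\end{enumerate}

\subsection{Acknowledgement of earlier work}
Hilbert schemes were used in \cite{AGOT} to present stacks of twisted stable maps to quotient stacks in characteristic zero. Parametrizing finite morphisms with reduced source, and finding limits by normalization, is the idea of the branchvarieties of Alexeev and Knutson \cite{AK}, carried over to stacks by Lieblich \cite{Li}.

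Proposition \ref{open} is \cite[Proposition 2.3]{AOV2}; here a single change of coordinates replaces the deformation argument. The d\'evissage of Appendix \ref{appendix} is modelled on the one used over a field in \cite{AOV2} for quasi-finiteness. Our observation is that it works over a base and then gives boundedness too. The order of steps in the valuative criterion, and the use of the cover $zw=\varpi$, come from \cite{AV,AOV2}. Extending across a point of a regular surface by means of vector bundles is an old device \cite[\S6]{CTS}; compare also the purity lemma in \cite[\S4.1]{DLI}.

The later work known to us strengthens single ingredients of the original proof. Hall and Rydh \cite{HR2} treat Hom-stacks. Bresciani and Vistoli \cite{BV}, who also argue by normalization, and Mehidi \cite{Me} extend maps to tame stacks over root stacks. Their criteria are much more general than the extension statements we need, which we prove directly.

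\section{Twisted curves}\label{curves}

Geometric points take values in algebraically closed fields, and finite morphisms are representable. A \emph{pointed curve} is a proper flat family $C\to T$ of connected nodal curves with disjoint sections $\sigma_1,\dots,\sigma_n$ in the smooth locus. Nodes and marked points are called \emph{special}. For a stack $\cY$ over $C$ and a morphism $\Spec A\to C$, we write $\cY_A$ for the pullback.

An action of $\mu_r$ on a ring is a $\ZZ/r$-grading, whose degrees we call \emph{weights}. For a strictly henselian ring $\Lambda$, we write $\Lambda\{z\}$ and $\Lambda\{z,w\}$ for the henselizations of the polynomial rings at the origin of the closed fibre. Any choice of weights for the variables extends to these rings.

\begin{definition}\label{twisted}
A \emph{twisted curve} over a pointed curve $C\to T$ is a finitely presented tame stack $\cC$ with moduli space $C$, together with closed substacks $\Sigma_i$ which lie over the $\sigma_i$ and are gerbes over $T$. We require that $\cC\to C$ be an isomorphism away from the special points. If $A$ is the strict local ring of $C$ at a special point, and $\Lambda$ that of $T$ at its image, we require a $\Lambda$-isomorphism $\cC_A\simeq[\Spec B/\mu_r]$ for some $r$, where
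\[
B=\Lambda\{z\}\ \text{ at a marking},\qquad
B=\Lambda\{z,w\}/(zw-\tau)\ \text{ at a node}.
\]
Here $\tau\in\fm_\Lambda$, and $z,w$ have weights $1,-1$. We call these isomorphisms \emph{charts}, and $r$ the \emph{index} of the point.
\end{definition}

\begin{remark}\label{rem}
(a) In a chart at a marking, let $\Sigma$ be a closed substack lying over the marking, flat over $\Lambda$, with reduced closed fibre. Its preimage in $\Spec B$ is finite flat of degree one over $\Lambda$, so its ideal is $(z-c)$ with $c\in\fm_\Lambda$. If $r>1$, homogeneity forces $c=0$; if $r=1$ we may translate $z$. Thus $\Sigma$ is the gerbe $z=0$. This applies in particular to $\Sigma_i$.

(b) Charts spread out. After an \'etale base change on $T$, and over an \'etale neighbourhood of the special point, $\cC$ is the pullback of $[\Spec\cO_T[z]/\mu_r]$ or of $[\Spec(\cO_T[z,w]/(zw-\tau))/\mu_r]$ along an \'etale morphism to its moduli space. So the conditions of Definition \ref{twisted} at one point imply them at nearby points, and they are stable under base change.

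(c) Let $B$ be a local ring, finite over $A$, with the same residue field as $\Lambda$. If $\fm_B$ is generated by $\fm_\Lambda,z,w$, then $\Lambda\{z,w\}\to B$ is surjective, since it is the map of strict local rings of an unramified morphism. It respects weights if $B$ is a graded $A$-algebra and $z,w$ are homogeneous. The same holds with one variable.

(d) In a stack with finite inertia, the points with trivial stabilizer form an open algebraic subspace, by Nakayama's lemma.
\end{remark}

\begin{lemma}\label{chart}
Let $A$ be a noetherian strictly henselian ring with residue field $k$. Let $\cY$ be a tame stack with moduli space $\Spec A$, whose closed point has geometric stabilizer $\mu_r$. Then $\cY\simeq[\Spec B/\mu_r]$, where $B$ is a finite local $A$-algebra with residue field $k$ and homogeneous maximal ideal.
\end{lemma}

\begin{proof}
Forms of $\mu_r$ over $k$ are trivial, so (T3) gives a closed immersion $i\colon\cB_k\mu_r\to\cY$. Write $\cY=[V/G]$ as in (T2), and let $E$ be the direct image of $\cO_V$, a vector bundle on $\cY$. The representation $i^*E$ is the coordinate ring of a nonempty scheme with free $\mu_r$-action, so it has a one-dimensional summand of weight $1$.

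By tameness the finite $A$-algebra $\End(E)$ surjects onto $\End(i^*E)$. As $A$ is henselian, the projector onto our summand lifts to an idempotent, whose image is a line bundle $L$. A generator of $i^*L^{\otimes r}$ lifts, again by tameness, to a trivialization of $L^{\otimes r}$. We get a $\mu_r$-torsor $Z\to\cY$ whose restriction to $\cB_k\mu_r$ is $\Spec k$. By Remark \ref{rem}(d), $Z$ is an algebraic space. It is proper and quasi-finite over $A$, hence finite, and its only closed point is the invariant point $\Spec k$.
\end{proof}

\begin{proposition}\label{open}
Let $C$ be a pointed curve over a noetherian scheme $T$. Let $\cC$ be a tame stack, proper and quasi-finite over $C$, with closed substacks $\Sigma_i$ lying over the $\sigma_i$. Assume that $\cC$ and the $\Sigma_i$ are flat over $T$. If their fibres at a geometric point $t$ form a twisted curve over $C_t$, then they form a twisted curve over a neighbourhood of $t$.
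\end{proposition}

\begin{proof}
By (T1) the moduli space of $\cC$ is finite over $C$, flat over $T$, and has fibre $C_t$. After shrinking $T$ it equals $C$. Since $C$ is proper, Remark \ref{rem}(a), (b) and (d) reduce us to finding a chart at each special point of $C_t$.

Let $A$ and $\Lambda$ be the strict local rings; they have the same residue field $k$. Write $\cC_A=[\Spec B/\mu_r]$ by Lemma \ref{chart}. If $r=1$ we are done by the local structure of nodal curves, so let $r>1$.

The associated graded ring $\gr(B\otimes_\Lambda k)$, with its $\mu_r$-action, describes the normal cone of $\cB_k\mu_r$ in the fibre of $\cC$. After extension of $k$ it can therefore be computed in a chart of $\cC_t$. So, up to an automorphism of $\mu_r$, it becomes the ring of polynomials in $z$ (at a marking), or in $z,w$ modulo $zw$ (at a node), with weights $1,-1$. This already holds over $k$, because distinct linear factors of a binary quadratic form are defined over a separably closed field.

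Lift the variables to homogeneous elements of $B$. By Remark \ref{rem}(c) we get a graded surjection $P\to B$, with $P=\Lambda\{z\}$ or $P=\Lambda\{z,w\}$. As $B$ is flat over $\Lambda$, the kernel $I$ reduces to the kernel of $P\otimes k\to B\otimes k$, whose ideal of initial forms is $0$, respectively $(zw)$. By Nakayama's lemma $I=0$ at a marking. At a node, $I$ is generated by an element $\Phi$ of weight $0$ whose reduction has initial form $zw$.

Since $r>1$, the element $\Phi$ has no linear terms. Thus
\[
\Phi=\alpha z^2+uzw+\gamma w^2-\tau,
\]
where $\tau\in\fm_\Lambda$, the elements $\alpha,u,\gamma\in P$ have weights $-2,0,2$, and $\alpha,\gamma,u-1\in\fm_P$. Hensel's lemma gives a unit $v$ of weight $0$ with $v^2-uv+\alpha\gamma=0$. Then
\[
\Phi=(z+\gamma v^{-1}w)(vw+\alpha z)-\tau.
\]
The two factors are coordinates on $P$ of weights $1$ and $-1$, so they give the required chart.
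\end{proof}

\section{Interlude: Relative normalization}\label{interlude}

Let $\cU\to\cY$ be an affine morphism of finite type between noetherian stacks. The \emph{normalization of $\cY$ in $\cU$} is the relative spectrum of the integral closure of $\cO_\cY$ in the direct image of $\cO_\cU$. It commutes with smooth base change, and so with strict localization on a moduli space of $\cY$. It is finite over $\cY$ if $\cU$ is reduced and $\cY$ is of finite type over a field or a complete discrete valuation ring \cite[Tags 03GV, 03GR]{Stacks}.

\begin{lemma}\label{norm}
A stack $\cZ$ finite over $\cY$ is the normalization of $\cY$ in $\cU$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\cZ$ is normal and $\cU$ is a dense open substack of $\cZ$;
\item[(ii)] $\cY$ lies over a discrete valuation ring, and $\cZ$ is flat over this ring, with reduced closed fibre and generic fibre $\cU$.
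\end{enumerate}
\end{lemma}

\begin{proof}
Working smooth locally on $\cY$, let $\cZ=\Spec B$. We must show that $B$ is integrally closed in $\cO(\cU)$. This is clear in case (i). In case (ii), let $\varpi$ be a uniformizer. If $b/\varpi^j$ is integral over $B$ and $j\geq1$, then a power of $b$ lies in $\varpi B$, so $b\in\varpi B$. Now use induction on $j$.
\end{proof}

\begin{lemma}\label{equalizer}
Let $\cC$ be a twisted curve over an algebraically closed field $k$, with normalization $q\colon\widetilde\cC\to\cC$. Let $Z$ be a disjoint union of copies of $\Spec k$, one for each node, and let $a,b\colon Z\to\widetilde\cC$ pick out the two points over each node. There is an isomorphism $qa\simeq qb$, and for any such isomorphism $\cO_\cC$ is the equalizer of the resulting maps
\[
a^*,b^*\colon q_*\cO_{\widetilde\cC}\rightrightarrows(qa)_*\cO_Z.
\]
\end{lemma}

\begin{proof}
The points $qa$ and $qb$ have the same image in the moduli space, so they are isomorphic. The second claim can be checked after flat pullback to $\Spec k\{z,w\}/(zw)$ in a chart at a node. There $q_*\cO_{\widetilde\cC}$ becomes $k\{z\}\times k\{w\}$, and $(qa)_*\cO_Z$ becomes a nonzero $k$-algebra. The two maps send $(h_1,h_2)$ to the scalars $h_1(0)$ and $h_2(0)$, so their equalizer is $k\{z,w\}/(zw)$.
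\end{proof}

\section{Twisted stable maps}\label{maps}

\begin{definition}
Let $\cM$ be a tame stack with moduli space $M$. A \emph{twisted stable map} to $\cM$ is a twisted curve $\cC$ with a representable morphism $\cC\to\cM$ that induces a stable map $C\to M$. If $M$ is projective over a field, its \emph{class} is the numerical class of the pushforward of $[C]$. Isomorphisms of twisted stable maps are taken up to $2$-isomorphism.
\end{definition}

\begin{definition}\label{setting}
Let $C$ be a pointed curve over a noetherian affine scheme $T$, and let $\cX$ be a tame stack of finite type over $T$ with moduli space $C$. A \emph{twisted section} of $\cX$ over a $T$-scheme $T'$ is a twisted curve $\cC$ over $C_{T'}$ with a representable $C_{T'}$-morphism $f\colon\cC\to\cX_{T'}$. We write $\cK(\cX)$ for the fibred category of twisted sections.
\end{definition}

Both $\cC$ and $\cX_{T'}$ are proper and quasi-finite over $C_{T'}$. Hence $f$ is finite, and $\cC$ is the relative spectrum of the algebra $f_*\cO_\cC$. Conversely, a stack finite over $\cX_{T'}$ is tame.

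Let $\cH$ be the stack of finite morphisms $\cC\to\cX_{T'}$ together with closed substacks $\Sigma_i$ of the preimages of the $\sigma_i$ in $\cC$, where $\cC$ and the $\Sigma_i$ are flat and finitely presented over $T'$. Apply (H) first to $\cX$, and then to the preimages of the $\sigma_i$ in the universal family. This shows that $\cH$ is algebraic and locally of finite presentation over $T$, with affine diagonal.

\begin{proposition}\label{algebraic}
The category $\cK(\cX)$ is an open substack of $\cH$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{open} to a smooth atlas of $\cH$. The geometric points that are twisted sections form an open substack, and every family in this substack is a twisted section. Conversely, the geometric fibres of a twisted section are twisted sections.
\end{proof}

We can now state the main theorem, which is \cite[Theorem 4.3]{AOV2}.

\begin{theorem}\label{main}
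Let $\cM$ be a tame algebraic stack of finite presentation over a scheme $S$, with moduli space $M$. Then $n$-pointed twisted stable maps of genus $g$ form an algebraic stack $\cK_{g,n}(\cM)$, locally of finite presentation over $S$, and $\cK_{g,n}(\cM)\to\ocM_{g,n}(M)$ is proper and quasi-finite. When $M$ is projective over a field, each $\cK_{g,n}(\cM,\beta)$ is an open and closed substack, and is proper.
\end{theorem}

\begin{proof}
We may take $S$ affine. Then $\cM$ comes from a finitely presented stack with finite inertia over a finitely generated ring, and we may replace that stack by its tame locus, which is open. By (T1) we may thus assume $S$ noetherian.

By (H), maps from pointed curves to $M$ form an algebraic stack locally of finite presentation over $S$. Stability means that the automorphism group is finite, so $\ocM_{g,n}(M)$ is an open substack of it. The category $\cK_{g,n}(\cM)$ is a stack, because stable maps and finite algebras satisfy descent.

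Every morphism from an affine scheme to $\ocM_{g,n}(M)$ factors through a noetherian affine scheme $T$. If $C\to M$ is the stable map over $T$, then $\cX=C\times_M\cM$ is tame with moduli space $C$, and
\[
T\times_{\ocM_{g,n}(M)}\cK_{g,n}(\cM)=\cK(\cX).
\]
By Proposition \ref{algebraic} this is algebraic and locally of finite presentation over $T$, with affine diagonal. Hence $\cK_{g,n}(\cM)$ is algebraic and locally of finite presentation over $S$. By Proposition \ref{finite} below, $\cK(\cX)\to T$ is of finite type with finitely many points in each geometric fibre. By Proposition \ref{valuative} and the valuative criteria \cite[\S7]{LMB} it is proper. Its diagonal is then proper and affine, hence finite, so it is also quasi-finite.

Let $M$ be projective over a field. Degrees of line bundles are locally constant in families of curves, so $\ocM_{g,n}(M,\beta)$ is open and closed in $\ocM_{g,n}(M)$. It is proper by (K). The last assertion follows, since $\cK_{g,n}(\cM,\beta)$ is its preimage.
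\end{proof}

It remains to prove the two propositions, in the setting of Definition \ref{setting}.

\begin{proposition}\label{finite}
The morphism $\cK(\cX)\to T$ is quasi-compact, and each geometric fibre has finitely many points.
\end{proposition}

\begin{proof}
We use the terms \emph{refinement} and \emph{list} of \ref{lists}. By noetherian induction we may assume $T$ integral, and it is enough to treat a dense open subset of $T$. The image of a refinement contains such a subset. So it suffices to find, after refining, finitely many objects of $\cH(T)$ whose geometric fibres include all geometric points of $\cK(\cX)$. Indeed, by Proposition \ref{algebraic}, $\cK(\cX)$ is then covered by the images of finitely many open subschemes of $T$. We refine $T$ finitely many times, without always saying so.

{\sc Step 1:} The normalization.
Proposition \ref{generic} gives a fibrewise dense affine open $U\subset C$ without special points, and a list for $\cX_U\to U$. For each member $s$ of the list, normalize $\cX_\Omega$ in $s\colon U_\Omega\to\cX_\Omega$ and spread out. We get a finite morphism $\nu\colon\cN\to\cX$ extending $s$, such that every geometric fibre $\cN_t$ is normal and contains $U_t$ as a dense open substack.

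Let $f\colon\cC\to\cX_t$ be a twisted section over a geometric point $t$. Its restriction to $U_t$ is isomorphic to $s_t$ for some $s$ in the list. By Lemma \ref{norm}(i), the normalization of $\cC$ is isomorphic over $\cX_t$ to the corresponding $\cN_t$.

{\sc Step 2:} The nodes.
Spread out the normalization $\widetilde C_\Omega\to C_\Omega$, the morphism $\cN_\Omega\to\widetilde C_\Omega$, the nodes of $C_\Omega$, their preimages in $\widetilde C_\Omega$, and lifts of these to $\cN_\Omega$. We obtain a finite disjoint union $Z$ of copies of $T$ and morphisms $a,b\colon Z\to\cN$. In every geometric fibre they lie over the two branches at the nodes of $C_t$.

The scheme $\Isom(\nu a,\nu b)$ is finite over $Z$, so it has a list by Lemma \ref{descent}(i). For each member $\psi$, let $\cC_{s,\psi}$ be the relative spectrum over $\cX$ of the equalizer of
\[
a^*,b^*\colon\nu_*\cO_\cN\rightrightarrows(\nu a)_*\cO_Z,
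\]
where the second map is formed using $\psi$. By generic flatness we may assume that both sheaves and the cokernel of $a^*-b^*$ are flat over $T$. The equalizer is then flat and commutes with base change.

For $f$ as in Step 1, choose an isomorphism as in Lemma \ref{equalizer}. Its image under $f$ is $\psi_t$ for some $\psi$ in the list. Since $f_*$ is exact, that lemma gives $\cC\simeq(\cC_{s,\psi})_t$ over $\cX_t$.

{\sc Step 3:} The markings.
In a twisted curve over a field, $\Sigma_i$ is the reduced preimage of $\sigma_i$. Spread out the reduced preimage of $\sigma_i$ in $(\cC_{s,\psi})_\Omega$ to a flat closed substack which is the reduced preimage in every geometric fibre. With these markings, the finitely many $\cC_{s,\psi}$ are the required objects of $\cH(T)$.
\end{proof}

\begin{proposition}\label{valuative}
Suppose that $T$ is the spectrum of a discrete valuation ring $R$, with generic point $\eta$.
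\begin{enumerate}
\item[(i)] An isomorphism between the generic fibres of two twisted sections extends uniquely over $R$.
\item[(ii)] After an extension of discrete valuation rings, every twisted section $\cC_\eta\to\cX_\eta$ extends over $R$.
\end{enumerate}
\end{proposition}

The proof uses two local lemmas, for points of codimension one and two.

\begin{lemma}\label{codim1}
Let $A$ be a strictly henselian discrete valuation ring with uniformizer $\varpi$ and fraction field $L$, and let $\cY$ be a tame stack with moduli space $\Spec A$. For some $e\geq1$, every section of $\cY$ over $L$ extends after base change to $A[\varpi^{1/e}]$.
\end{lemma}

\begin{proof}
Write $\cY=[V/G]$ as in (T2). A section over $L$ gives a $G$-torsor $Q$ over $L$. The $H$-torsor $Q/\Delta$ is tamely ramified, so it becomes trivial after adjoining an $|H|$-th root of $\varpi$. Then $Q$ is induced from a torsor under $\Delta=\prod\mu_{m_i}$, which is given by classes in the groups $L^\times/(L^\times)^{m_i}$. After adjoining a $|\Delta|$-th root of the new uniformizer, these classes are represented by units. So $Q$ extends. Since $\cY\to\cB G$ is finite, the section extends as well.
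\end{proof}

\begin{lemma}[Equivariant purity]\label{purity}
Let $B$ be a two-dimensional regular local ring with a $\mu_r$-action, whose maximal ideal is homogeneous. Assume that $A=B^{\mu_r}$ is strictly henselian and that $B$ is finite over $A$. Let $U$ be the punctured spectrum of $B$, and let $\cY$ be a tame stack with moduli space $\Spec A$. Every $A$-morphism $[U/\mu_r]\to\cY$ factors through a finite morphism
\[
[\Spec B^{\mu_d}/\mu_{r/d}]\to\cY
\]
for some divisor $d$ of $r$.
\end{lemma}

\begin{proof}
Write $\cY=[V/G]$ and embed $G$ in $\GL_m$ by the regular representation. Then $\cY=[W/\GL_m]$, where $W=(V\times\GL_m)/G$ is affine. Our morphism consists of a $\mu_r$-equivariant vector bundle $E$ on $U$ and an equivariant map from its frame bundle to $W$.

The graded $B$-module $\Gamma(U,E)$ is finite and reflexive, hence free. By Nakayama's lemma it has a homogeneous basis. In this basis the morphism is given by a homomorphism $\rho\colon\mu_r\to\GL_m$ into the diagonal matrices and a $\rho$-equivariant map $U\to W$. Since $W$ is affine and $\cO(U)=B$, this map extends equivariantly to $\Spec B$.

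Let $\mu_d$ be the kernel of $\rho$. The extended map factors through $\Spec B^{\mu_d}$, and induces $[\Spec B^{\mu_d}/\mu_{r/d}]\to\cY$. This morphism is representable because $\mu_{r/d}$ embeds in $\GL_m$. Both sides are proper and quasi-finite over $A$, so it is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{valuative}]
A twisted curve over $R$ is flat with reduced closed fibre. By Lemma \ref{norm}(ii), a twisted section is therefore the normalization of $\cX$ in its generic fibre. The markings are the closures of their generic fibres. This proves (i).

For (ii) we may assume $R$ complete with algebraically closed residue field. Let $\varpi$ be a uniformizer; it is also a uniformizer at each generic point of the closed fibre of $C$.

{\sc Step 1:} Definition of the limit.
By Lemma \ref{codim1}, after adjoining a root of $\varpi$ to $R$, the section extends over the strict local ring of $C$ at each generic point of the closed fibre. We write $\varpi$ again for the new uniformizer. Let $\cC$ be the normalization of $\cX$ in $\cC_\eta$, which is finite over $\cX$, and let the $\Sigma_i$ be the closures of the markings of $\cC_\eta$.

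Sections of $\cX$ are finite morphisms. So by Lemma \ref{norm}(ii), $\cC\to C$ is an isomorphism near the generic points of the closed fibre. Let $A$ be the strict local ring of $C$ at a closed point $p$. We show that $\cC_A$ has a chart as in Definition \ref{twisted}, with moduli space $\Spec A$, and with $r=1$ if $p$ is not special. This proves that $(\cC,\Sigma_i)$ is a twisted section. By Lemma \ref{norm}(ii) it suffices to find \emph{some} stack of this form which is finite over $\cX_A$ and has generic fibre $\cC_{A,\eta}$.

{\sc Step 2:} Smooth points.
Here $A=R\{x\}$. If $p$ is marked, choose $x$ to cut out the marking, and let $r$ be its index in $\cC_\eta$. Otherwise let $r=1$. Put $\cR=[\Spec R\{z\}/\mu_r]$ with $z^r=x$. This is the stack of $r$-th roots of the divisor $x=0$.

On $\cC_{A,\eta}$ that divisor is $r$ times an effective Cartier divisor. This gives a morphism $\cC_{A,\eta}\to\cR_\eta$, which the charts of $\cC_\eta$ show to be an isomorphism. By Step 1, both $\cC_A$ and $\cR$ restrict to $\Spec A[1/x]$ where $x\neq0$. So $\cC_A$ and $\cR$ agree away from their closed points, and Lemma \ref{purity} applies with $B=R\{z\}$. We have $d=1$, because $\cR_\eta\to\cX_A$ is representable at the point $z=0$, whose stabilizer is $\mu_r$. We obtain a finite morphism $\cR\to\cX_A$, as required. The closure of the marking is the gerbe $z=0$.

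{\sc Step 3:} Nodes that are smoothed in the generic fibre.
Here $A=R\{x,y\}/(xy-\varpi^r)$ for some $r\geq1$. This is the ring of $\mu_r$-invariants of the regular ring $B=R\{z,w\}/(zw-\varpi)$, with $x=z^r$ and $y=w^r$. The action is free on the punctured spectrum $U$ of $B$. So $[U/\mu_r]$ is the punctured spectrum of $A$, over which we have a section by Step 1. Lemma \ref{purity} extends it to a finite morphism from $[\Spec B^{\mu_d}/\mu_{r/d}]$. This is a chart, because
\[
B^{\mu_d}=R\{z',w'\}/(z'w'-\varpi^d),\qquad z'=z^d,\quad w'=w^d.
\]

{\sc Step 4:} Nodes that persist in the generic fibre.
Here $A=R\{x\}\times_RR\{y\}$. The stack $\cC_{A,\eta}$ is the union of two reduced branches $\cC'_\eta$ and $\cC''_\eta$. Their intersection is the residual gerbe $\Gamma_\eta$ of a node, of index $r$, say. The argument of Step 2 applies to each branch, with $\Gamma_\eta$ as its marking. It extends them to root stacks $\cC'$ and $\cC''$, finite over $\cX_A$. The closures of $\Gamma_\eta$ in $\cC'$ and $\cC''$ are copies of $\cB_R\mu_r$, so Lemma \ref{norm}(ii) identifies them over $\cX_A$. Call this gerbe $\Gamma$.

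Let $\cZ$ be the relative spectrum over $\cX_A$ of $\cO_{\cC'}\times_{\cO_\Gamma}\cO_{\cC''}$. It is finite over $\cX_A$, with generic fibre $\cC_{A,\eta}$ and moduli space $\Spec A$. Its closed point has stabilizer $\mu_r$. By Lemma \ref{chart},
\[
\cZ=[\Spec B/\mu_r],\qquad B=B'\times_{B_\Gamma}B'',
\]
where $B',B'',B_\Gamma$ are the quotients of $B$ corresponding to $\cC',\cC'',\Gamma$. The ring $B_\Gamma$ is finite flat of degree one over $R$, so it equals $R$.

The kernel of $B'\to R$ is an invertible homogeneous ideal, so it has a homogeneous generator $z$. The map $R\{z\}\to B'$ is surjective by Remark \ref{rem}(c), and injective because $\dim B'=2$. Likewise $B''=R\{w\}$, and so $B=R\{z,w\}/(zw)$. The weights of $z$ and $w$ are those of the conormal bundles of $\Gamma$ in the two branches. They can be read off on the generic fibre, where they are opposite generators of $\ZZ/r$. After an automorphism of $\mu_r$ they are $1$ and $-1$, so $\cZ$ has the required form.
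\end{proof}

\appendix

\section{A uniform count of sections over an open curve}\label{appendix}

\subsection{Refinements and lists}\label{lists}
Let $T$ be an integral noetherian affine scheme, and $\Omega$ an algebraic closure of its function field. To \emph{refine} $T$ is to replace $\cO(T)$ by a finitely generated $\cO(T)$-subalgebra of $\Omega$, and to pull everything back. Finitely presented data over $\Omega$ spread out to a refinement. After refining, a constructible property of geometric fibres holds everywhere or nowhere, according to whether it holds over $\Omega$ \cite[\S\S8--9]{EGA}. We use this for integrality, reducedness, normality, density, surjectivity, being an isomorphism, and equality of two morphisms. For stacks, the properties we use can be checked on a smooth atlas.

Let $V$ be a smooth affine $T$-scheme, and let $\cY\to V$ be a stack of finite type with finite diagonal. A \emph{list} for $\cY\to V$ is a finite set of sections with the following property: for every geometric point $t$ of $T$, each section of $\cY_t\to V_t$ is isomorphic to the fibre of a member of the set. A list remains a list after refining. We say that $\cY\to V$ \emph{has a list} if it acquires one after refining.

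\begin{proposition}\label{generic}
Let $C$ be a pointed curve over $T$, and $\cX$ a tame stack of finite type with moduli space $C$. After refining, there is a fibrewise dense affine open $U\subset C$, without special points, such that $\cX_U\to U$ has a list.
\end{proposition}

We deduce this from two lemmas. In both we may refine so that the connected components of $V$ have geometrically integral fibres, and treat one component at a time.

\begin{lemma}\label{descent}
The stack $\cY\to V$ has a list in each of the following cases:
\begin{enumerate}
\item[(i)] $\cY$ is a finite $V$-scheme;
\item[(ii)] $\cY_{V'}\to V'$ has a list for some finite \'etale surjection $V'\to V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After refining, $\cY$ is covered by finitely many closed subschemes $Y_i$ with geometrically integral fibres over $T$. We may also assume that each $Y_i\to V$ is either an isomorphism, or an isomorphism on no geometric fibre. A section over $V_t$ is a closed immersion into some $Y_{i,t}$. Since $\dim Y_{i,t}\leq\dim V_t$, it is an isomorphism onto $Y_{i,t}$. So the inverses of those $Y_i\to V$ that are isomorphisms form a list.

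(ii) Let $\{y_i\}$ be a list over $V'$. By (i), the finite scheme $\Isom(\mathrm{pr}_1^*y_i,\mathrm{pr}_2^*y_i)$ over $V'\times_VV'$ has a list $\{\phi_{ij}\}$. After refining, each $\phi_{ij}$ either satisfies the cocycle condition, or satisfies it on no geometric fibre. Every section over $V_t$ arises by descent from the fibre of some pair $(y_i,\phi_{ij})$. So the pairs satisfying the cocycle condition descend to a list.
\end{proof}

\begin{lemma}\label{torsors}
Let $V$ have relative dimension one, and let $G$ be a finite flat group scheme over $V$ of the form \eqref{ext}. Then $\cB_VG\to V$ has a list.
\end{lemma}

\begin{proof}
After refining, $|H|$ is invertible on $T$, and $V$ is the complement of disjoint sections $p_j$ of a smooth proper curve $\overline V$ with geometrically connected fibres.

Suppose that $G=H$. By (C) we may refine so that $R^1v_*H$ is constant and each of its finitely many sections comes from a torsor on $V$. These torsors form a list.

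Suppose that $G=\mu_m$. A torsor on $V_t$ is a line bundle with a trivialization of its $m$-th power. The bundle extends to a line bundle $L$ on $\overline V_t$, and the trivialization to an isomorphism $L^{\otimes m}\simeq\cO(\sum a_jp_j)$. By twisting $L$ we arrange that $0\leq a_j<m$. Given $L$ and the $a_j$, the isomorphism is unique up to a scalar. Scalars are $m$-th powers, so $L$ and the $a_j$ determine the torsor. For each of the finitely many tuples $(a_j)$, the $m$-th roots of $\cO(\sum a_jp_j)$ form a subscheme of $\Pic_{\overline V/T}$ which is finite over $T$, by (C). It has a list by Lemma \ref{descent}(i), applied with $V=T$. After refining, each member is given by a line bundle $L$ on $\overline V$ with $L^{\otimes m}\simeq\cO(\sum a_jp_j)$. Restricting to $V$ gives a list for $\cB_V\mu_m$. Taking products settles the case $G=\Delta$.

In general, let $\{Q_i\}$ be a list of $H$-torsors, and let $\cY_i$ be the pullback of $\cB_VG\to\cB_VH$ along the section $Q_i$. Every $G$-torsor on $V_t$ comes from a section of some $\cY_{i,t}$. Over the finite \'etale cover $Q_i\to V$ the stack $\cY_i$ becomes $\cB\Delta$, so it has a list by Lemma \ref{descent}(ii). The images of these lists form a list for $\cB_VG$.
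\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Let $F$ be a separable closure of the function field of a component of $C_\Omega$. By (T3) and (T2) there is a surjective closed immersion $\cB_FG\to\cX_F$, with $G$ of the form \eqref{ext}. Do this for each component and spread out, first over $C_\Omega$ and then over $T$. We obtain a fibrewise dense affine open $U\subset C$ without special points, a finite \'etale surjection $V\to U$, and a surjective closed immersion $\cB_VG\to\cX_V$. Here $G$ has the form \eqref{ext} on each component of $V$.

Since $V_t$ is reduced, every section of $\cX$ over $V_t$ factors through $\cB_VG$. So $\cX_V\to V$ has a list by Lemma \ref{torsors}, and $\cX_U\to U$ has one by Lemma \ref{descent}(ii).
\end{proof}

\end{document}
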